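\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{iques}[ithm]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nore}[thm]{Notation and Remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\lc}{\mathrm{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
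\newcommand{\cB}{\mathcal{B}}
\newcommand{\Db}{\mathrm{D}^b_f}
\newcommand{\Dp}{\mathrm{D}^+}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\title{\bf Finiteness of Cousin complexes\\ over arbitrary noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finitely generated module $M$ over any commutative noetherian ring, and for every $n$, we give necessary and sufficient conditions for the cohomology modules of the Cousin complex of $M$ to be finitely generated in degrees at most $n$. The conditions involve only the support of $M$. They can be expressed by uniform annihilators of local cohomology or by depths of formal fibres, and over a local ring they give a formula for the first degree in which finiteness fails.

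In particular, the Cousin complex of a module over a local ring is finite if and only if the completion of the module is equidimensional and all formal fibres over its support are Cohen--Macaulay. This answers a question of Jafari and removes the hypothesis on the ring from a theorem of Dibaei and Jafari. We also obtain the converse of Kawasaki's finiteness theorem for a single module, and a three-dimensional local domain with a uniform local cohomological annihilator whose Cousin complex is not finite.

\medskip\noindent{\bf Key words and phrases.} Cousin complexes, uniform local cohomological annihilator, formal fibres, CM-excellent rings.

\noindent{\bf Mathematics Subject Classification.} 13D02; 13D45; 13C14; 13F40.
\end{abstract}

\section*{Introduction}

In 1969, Sharp \cite{S} carried the Cousin complex from the duality theory of Grothendieck and Hartshorne \cite{H} into commutative algebra. Its terms are very large, but it is exact for Cohen--Macaulay modules. One therefore wants to know when its cohomology is finitely generated.

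Let $R$ be a commutative noetherian ring and $M$ a non-zero finitely generated $R$-module. We write $\mH^i_M$, $i\geq-1$, for the cohomology modules of the Cousin complex $\C_R(M)$, and we put $h(\fp)=\dim M_\fp$ for $\fp\in\Supp M$. As in \cite{J}, $\C_R(M)$ is called \emph{finite} if each $\mH^i_M$ is finitely generated.

Dibaei and Tousi \cite{DT} and Dibaei \cite{D} proved finiteness theorems for modules satisfying $(S_2)$. In 2008, Kawasaki obtained a general sufficient condition. A ring is \emph{CM-excellent} if it is universally catenary, the formal fibres of all its localizations at primes are Cohen--Macaulay, and every finitely generated algebra over it has open Cohen--Macaulay locus.

\begin{ithm}[{\cite[Theorem 1.1]{K}}]\label{kawasaki}
If $R$ is CM-excellent and $M$ is locally equidimensional, then $\bigoplus_i\mH^i_M$ is finitely generated.
\end{ithm}

Kawasaki's converse \cite[Theorem 1.4]{K} assumes that $R$ is catenary and that the conclusion holds for \emph{all} equidimensional modules. The consequences of finiteness for \emph{one} module were investigated by Dibaei and Jafari, using a notion studied by Zhou \cite{Z}. A \emph{uniform local cohomological annihilator} of $M$ is an element $x$, lying in no minimal prime of $M$, such that $x\lc^j_\fm(M)=0$ for all maximal ideals $\fm$ and all $j<\dim M_\fm$.

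\begin{ithm}[{\cite[Theorem 2.13]{DJ1}, \cite[Theorem 2.3.3]{J}}]\label{dj}
Let $R$ be local with Cohen--Macaulay formal fibres. Then $\C_R(M)$ is finite if and only if $\widehat M$ is equidimensional, if and only if $M$ has a uniform local cohomological annihilator.
\end{ithm}

Jafari asked whether the hypothesis on the formal fibres is forced by finiteness.

\begin{iques}[{\cite[Question 4.3.1]{J}}]\label{question}
Over a local ring, does finiteness of $\C_R(M)$ imply that the formal fibre over each prime of $\Supp M$ is Cohen--Macaulay?
\end{iques}

She proved this for the primes $\fp$ such that $M_\fp$ is Cohen--Macaulay or $h(\fp)=1$, and for all primes when $\dim M\leq3$ \cite[Corollaries 4.2.9 and 4.3.2]{J}. Recently, Chau \cite{Ch} showed that the formal fibre over $\fp\in\Supp M$ is Cohen--Macaulay whenever $\dim R/\fp>\dim R/(0:_R\lc^j_\fm(M))$ for all $j<\dim M$. We answer Question \ref{question} in the affirmative, and so obtain a form of Theorem \ref{dj} valid over every local ring.

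\begin{ithm}\label{introlocal}
If $R$ is local, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\C_R(M)$ is finite.
\item[\rm(ii)] $\widehat M$ is equidimensional and the formal fibres of $R$ over all primes of $\Supp M$ are Cohen--Macaulay.
\item[\rm(iii)] $M$ is equidimensional and $R/\fq$ has a uniform local cohomological annihilator for every $\fq\in\Supp M$.
\end{itemize}
\end{ithm}

Our main result goes further. It needs no assumption on $R$ or $M$, and it treats each initial range of degrees separately.

\begin{ithm}\label{intromain}
Let $n\geq-1$. The modules $\mH^i_M$, $i\leq n$, are all finitely generated if and only if for every $\fq\in\Supp M$ there is $x\in R\setminus\fq$ such that
$$x\,\lc^j_{\fp R_\fp}(R_\fp/\fq R_\fp)=0\quad\text{for all primes }\fp\supseteq\fq\text{ and all }j<\min\{h(\fp),n+2\}-h(\fq).$$
\end{ithm}

The full statement, with an equivalent condition on formal fibres, is Theorem \ref{main}. Over a local ring it yields a formula for the least $i$ such that $\mH^i_M$ is not finitely generated (Corollary \ref{formula}).

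After the preliminaries of Section 1, we prove the main result in Section 2 by regarding the Cousin complex as a truncation of $M$ in the derived category. The truncations in question are those of the t-structures of Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS}. Conditions for them to preserve finitely generated cohomology were given in \cite{AJS} for rings with a dualizing complex, and by Takahashi \cite{T} for CM-excellent rings of finite dimension. Hrbek and Martini \cite{HM} characterized this property, for the t-structure of a codimension function, by CM-excellence. Theorem \ref{core} gives an exact criterion over any noetherian ring, which can be tested on a single complex. Its proof borrows three ideas: Grothendieck's finiteness theorem for local cohomology \cite[Expos\'e VIII]{G}; the noetherian induction used to construct perverse coherent t-structures \cite{AB}; and the observation that a Cohen--Macaulay module of full support forces CM-excellence \cite[Remark 1.4]{Ce}. Theorems \ref{kawasaki} and \ref{dj} are not used.

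In Section 3 we let $n$ tend to infinity. We show that $\bigoplus_i\mH^i_M$ is finitely generated exactly when $M$ is locally equidimensional and $R/0:_RM$ is CM-excellent (Theorem \ref{bounded}). We also characterize finite Cousin complexes over rings of infinite dimension (Theorem \ref{unbounded}) and solve \cite[Problem 4.3.4]{J} (Corollary \ref{problem}). Section 4 contains three examples. The first shows that a uniform local cohomological annihilator of $M$ alone does not imply finiteness. The other two mark the limits of our results.

\section{Preliminaries}

Let $\Dp(R)$ be the derived category of complexes with cohomology bounded below, and $\Db(R)$ its subcategory of complexes with bounded, finitely generated cohomology. For $X\in\Dp(R)$ we abbreviate $\lc^j_{\fp R_\fp}(X_\fp)$ to $\lc^j_\fp(X_\fp)$. We use the depth of complexes (see \cite{FI}):
$$\depth X_\fp=\inf\{j:\lc^j_\fp(X_\fp)\neq0\}=\inf\{j:\Ext^j_{R_\fp}(k(\fp),X_\fp)\neq0\},\qquad\inf\emptyset=\infty.$$

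\subsection{Depth and local cohomology}

The following two formulas are standard. We include a common proof.

\begin{lem}\label{depth}
Let $X\in\Db(R)$.
\begin{itemize}
\item[\rm(a)] If $(R,\fm)\to S$ is a flat local homomorphism of noetherian local rings, then $\depth_S(X\otimes_RS)=\depth_RX+\depth S/\fm S$.
\item[\rm(b)] For every prime $\fq$ there is $x\notin\fq$ such that $\depth X_\fp=\depth X_\fq+\depth(R/\fq)_\fp$ for all $\fp\in\V(\fq)\setminus\V(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(S,\fn,k)$ be local, $Y\in\Db(S)$, and let $L$ be the Koszul cochain complex of $Y$ on generators of an ideal $I\subseteq\fn$. Elements of $I$ kill $\Ext^*_S(k,Y)$. Adding one generator at a time, we see from the long exact sequences that $\depth L=\depth Y$. Suppose that all $\lc^b(L)$ are free over $S/I$, and let $t=\inf\{b:\lc^b(L)\neq0\}$. In the spectral sequence $\lc^a_\fn(\lc^b(L))\Rightarrow\lc^{a+b}_\fn(L)$, the terms with $b<t$ or $a<\depth S/I$ vanish. If $t<\infty$, the corner term is non-zero and survives. Hence
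\begin{equation}\label{koszul}
\depth Y=t+\depth S/I.
\end{equation}

For (a), apply (\ref{koszul}) to $X$ with $I=\fm$, and to $X\otimes_RS$ with $I=\fm S$. The number $t$ is the same in both cases. For (b), form the Koszul complex of $X$ on generators of $\fq$, and choose $x\notin\fq$ such that its cohomology modules become free over $(R/\fq)_x$. Now apply (\ref{koszul}) over $R_\fq$ and over $R_\fp$, again with the same $t$.
\end{proof}

\begin{nore}\label{duality}
Let $T$ be a complete local ring, written as a quotient of a regular local ring $S$. For $\fP\in\Spec T$ let $c(\fP)$ be the height of its preimage in $S$. For $Y\in\Db(T)$ put $K^i(Y)=\Ext^i_S(Y,S)$. These are finitely generated $T$-modules, and almost all of them vanish. By local duality \cite[Chapter V]{H},
\begin{equation}\label{dual}
\lc^j_\fP(Y_\fP)\ \text{ is the Matlis dual of }\ K^{c(\fP)-j}(Y)_\fP.
\end{equation}
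In particular these two modules have the same annihilator and the same length. If $\fQ\subseteq\fP$, then $c(\fP)-c(\fQ)=\hgt(\fP/\fQ)$. So (\ref{dual}), applied at $\fQ$ and at $\fP$, gives
\begin{equation}\label{adjusted}
\depth Y_\fQ+\hgt(\fP/\fQ)=\inf\{j:K^{c(\fP)-j}(Y)_\fQ\neq0\}\geq\depth Y_\fP.
\end{equation}
\end{nore}

\begin{nore}\label{pairs}
A \emph{formal pair} of $R$ is a pair of primes $\fQ\subseteq\fP$ of $T=\widehat{R_\fm}$, where $\fm$ is a maximal ideal of $R$. Their contractions to $R$ are always denoted by $\fq\subseteq\fp$. We put
$$\delta(\fQ)=\depth T_\fQ/\fq T_\fQ,$$
the depth of the formal fibre at $\fQ$. For $X\in\Db(R)$ let $\widehat X=X\otimes_RT$. By Lemma \ref{depth}(a),
\begin{equation}\label{flat}
\depth\widehat X_\fQ=\depth X_\fq+\delta(\fQ).
\end{equation}
Flat base change gives a spectral sequence
\begin{equation}\label{ss}
\lc^a_\fP\big(\lc^b_\fp(X_\fp)\otimes_{R_\fp}T_\fP\big)\Rightarrow\lc^{a+b}_\fP(\widehat X_\fP).
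\end{equation}
When $\fP$ is minimal over $\fp T$, it reduces to isomorphisms $\lc^j_\fp(X_\fp)\otimes_{R_\fp}T_\fP\cong\lc^j_\fP(\widehat X_\fP)$.
\end{nore}

\subsection{Cousin complexes}

The complex $\C_R(M)$ has the form
$$0\longrightarrow M\xrightarrow{d^{-1}}M^0\xrightarrow{d^0}M^1\longrightarrow\cdots,\qquad M^i=\bigoplus_{h(\fq)=i}(\Coker d^{i-2})_\fq,$$
with $M$ in degree $-1$ and $d^{-2}=0$. We write $\C_R(M)'$ for the complex $M^0\to M^1\to\cdots$. By \cite[2.7]{S},
\begin{equation}\label{support}
\Supp\Coker d^{i-2}\subseteq\{\fp:h(\fp)\geq i\},\qquad\Supp\mH^i_M\subseteq\{\fp:h(\fp)\geq i+2\}.
\end{equation}
In particular $\mH^i_M=0$ for $i\geq\dim M-1$. The Cousin complex commutes with localization \cite[Theorem 3.5]{S}, and it does not change when $R$ is replaced by $R/0:_RM$ \cite[Lemma 1.2]{D}. The module $M$ satisfies $(S_k)$ if and only if $\mH^i_M=0$ for $i\leq k-2$ \cite[Example 4.4]{SS}.

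Shifting $\C_R(M)$ by one place, we obtain a complex $E_M$ and an exact triangle
\begin{equation}\label{triangle}
E_M\longrightarrow M\longrightarrow\C_R(M)'\longrightarrow E_M[1],\qquad\lc^{i+1}(E_M)\cong\mH^i_M.
\end{equation}

\section{Finite Cousin cohomologies}

In this section $g:\Spec R\to\mathbb Z$ is an order-preserving function, that is, $g(\fq)\leq g(\fp)$ whenever $\fq\subseteq\fp$. The cases needed later are
$$h_n=\min\{h,n+2\}\quad(n\geq-1),\qquad h_\infty=h.$$

\subsection{Cousin complexes as truncations}

\begin{defn}
Let $\cA_g$ be the class of $A\in\Dp(R)$ such that $g(\fp)>i$ for all $i$ and all $\fp\in\Supp\lc^i(A)$. Let $\cB_g$ be the class of $B\in\Dp(R)$ such that $\depth B_\fp\geq g(\fp)$ for all primes $\fp$. A \emph{$g$-truncation} of $X\in\Dp(R)$ is an exact triangle $A\to X\to B\to A[1]$ with $A\in\cA_g$ and $B\in\cB_g$. It is \emph{finite} if $A,B\in\Db(R)$.
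\end{defn}

The class $\cA_g$ is closed under extensions and under the shift $[1]$, and $g$-truncations localize. The next lemma is known (cf.\ \cite{AJS}).

\begin{lem}\label{unique}
Any two $g$-truncations of $X$ are isomorphic.
\end{lem}

\begin{proof}
We first show that $\Hom(A,B)=0$ for $A\in\cA_g$ and $B\in\cB_g$. Let $I$ be a minimal injective resolution of $B$. An associated prime $\fp$ of $I^i$ satisfies $g(\fp)\leq\depth B_\fp\leq i$, so it is not in $\Supp\lc^i(A)$. Thus $\Hom_R(\lc^i(A),I^i)=0$, and so $\Hom(\lc^i(A)[-i],B)=0$. This settles the case of bounded $A$. In general $A$ is the homotopy colimit of the complexes $\tau^{\leq k}A$. Since $\Hom(\tau^{\leq k}A,B)=0=\Hom((\tau^{\leq k}A)[1],B)$ for all $k$, the Milnor sequence gives $\Hom(A,B)=0$.

It follows that for any $g$-truncation $A\to X\to B$ and any $A'\in\cA_g$, the map $\Hom(A',A)\to\Hom(A',X)$ is bijective. This determines $A\to X$ up to isomorphism.
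\end{proof}

\begin{prop}\label{cousin}
Assume that $0:_RM=0$, and let $-1\leq n\leq\infty$. Let $B_n$ be the cone of the map $\tau^{\leq n+1}E_M\to M$, where $\tau^{\leq\infty}E_M=E_M$. Then
$$\tau^{\leq n+1}E_M\longrightarrow M\longrightarrow B_n$$
is an $h_n$-truncation of $M$, and $\depth(B_n)_\fp=h(\fp)$ whenever $h(\fp)\leq n+2$.
\end{prop}

\begin{proof}
By (\ref{support}), $\tau^{\leq n+1}E_M\in\cA_{h_n}$. Put $C=\C_R(M)'$, so that $B_\infty\cong C$, and fix a prime $\fp$.

By (\ref{support}), the summand of $M^i$ indexed by $\fq$ is a $\fq$-torsion $R_\fq$-module. If $\fq\not\subseteq\fp$, its localization at $\fp$ is zero. If $\fq\subsetneq\fp$, some element of $\fp$ acts bijectively on it, so its local cohomology at $\fp$ is zero. Only the summand indexed by $\fp$ remains, and hence $\lc^j_\fp(C_\fp)=0$ for $j\neq h(\fp)$.

Again by (\ref{support}), the support of $\lc^i(E_M)_\fp$ has dimension at most $h(\fp)-i-1$. Grothendieck's vanishing theorem gives $\lc^j_\fp((E_M)_\fp)=0$ for $j\geq h(\fp)$. By (\ref{triangle}), $\lc^{h(\fp)}_\fp(C_\fp)\cong\lc^{h(\fp)}_\fp(M_\fp)\neq0$. Therefore $\depth C_\fp=h(\fp)$, which proves the case $n=\infty$.

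For finite $n$, the octahedral axiom gives an exact triangle $\tau^{\geq n+2}E_M\to B_n\to C$. Its first term has depth at least $n+2$ at every prime, so $B_n\in\cB_{h_n}$. By (\ref{support}), that term vanishes at $\fp$ if $h(\fp)\leq n+2$, and then $(B_n)_\fp\cong C_\fp$.
\end{proof}

\subsection{Uniform annihilators and finite truncations}

We consider three conditions on the pair $(R,g)$. They concern uniform annihilators, formal fibres and open sets, respectively.
\begin{itemize}
\item[$(\mathrm U_g)$] For every prime $\fq$ there is $x\notin\fq$ such that $x\lc^j_\fp((R/\fq)_\fp)=0$ for all $\fp\in\V(\fq)$ and all $j<g(\fp)-g(\fq)$.
\item[$(\mathrm F_g)$] Every formal pair satisfies $\delta(\fQ)+\hgt(\fP/\fQ)\geq g(\fp)-g(\fq)$.
\item[$(\mathrm O_g)$] For every prime $\fq$ there is $x\notin\fq$ such that $\depth(R/\fq)_\fp\geq g(\fp)-g(\fq)$ for all $\fp\in\V(\fq)\setminus\V(x)$.
\end{itemize}

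\begin{lem}\label{compare}
\begin{itemize}
\item[\rm(a)] $(\mathrm U_g)$ implies $(\mathrm F_g)$ and $(\mathrm O_g)$.
\item[\rm(b)] If $R$ is local, then $(\mathrm F_g)$ implies $(\mathrm U_g)$.
\end{itemize}
\end{lem}

\begin{proof}
(a). An element $x$ as in $(\mathrm U_g)$ also serves for $(\mathrm O_g)$. Let $\fQ\subseteq\fP$ be a formal pair in $T$, and put $Y=T/\fq T$ and $t=g(\fp)-g(\fq)$. By (\ref{ss}), a power of $x$ kills $\lc^j_\fP(Y_\fP)$ for $j<t$. By (\ref{dual}), it kills $K^{c(\fP)-j}(Y)_\fP$. As $x\notin\fQ$, we get $K^{c(\fP)-j}(Y)_\fQ=0$ for $j<t$. Since $\depth Y_\fQ=\delta(\fQ)$, the required inequality follows from (\ref{adjusted}).

(b). Fix $\fq$, and put $T=\widehat R$ and $Y=T/\fq T$. Let $L^i$ be the $T$-submodule of $K^i(Y)$ consisting of the elements killed by some element of $R\setminus\fq$. As $\bigoplus_iL^i$ is finitely generated over $T$, it is killed by a single $x\in R\setminus\fq$. The module $K^i(Y)/L^i$ is killed by $\fq$, and elements of $R\setminus\fq$ are non-zero-divisors on it. So its associated primes contract to $\fq$.

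Suppose that $x\lc^j_\fp((R/\fq)_\fp)\neq0$. Choose $\fP$ minimal over $\fp T$ and put $i=c(\fP)-j$. By faithful flatness $x\lc^j_\fP(Y_\fP)\neq0$, so $xK^i(Y)_\fP\neq0$. Hence $K^i(Y)/L^i$ has an associated prime $\fQ\subseteq\fP$. Now (\ref{adjusted}) and $(\mathrm F_g)$ give $j\geq\delta(\fQ)+\hgt(\fP/\fQ)\geq g(\fp)-g(\fq)$.
\end{proof}

The next result is the key step. Its condition (iv) is what allows us to start from a single module.

\begin{thm}\label{core}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every $X\in\Db(R)$ has a finite $g$-truncation.
\item[\rm(ii)] $(\mathrm U_g)$ holds.
\item[\rm(iii)] $(\mathrm F_g)$ and $(\mathrm O_g)$ hold.
\item[\rm(iv)] For every prime $\fq$ there is $B\in\cB_g\cap\Db(R)$ with $\depth B_\fq=g(\fq)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) and (iv). Let $A\to X\to B$ be a finite $g$-truncation of $X=(R/\fq)[-g(\fq)]$. Over $R_\fq$, the complex $X_\fq=k(\fq)[-g(\fq)]$ already lies in $\cB_g$. So $A_\fq=0$ by Lemma \ref{unique}. Hence $\depth B_\fq=g(\fq)$, which proves (iv).

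Moreover, the product of the annihilators of the finitely many non-zero modules $\lc^i(A)$ contains an element $x\notin\fq$. This element kills every $\lc^j_\fp(A_\fp)$. For $j<g(\fp)$ we have $\lc^j_\fp(B_\fp)=0$, so $\lc^j_\fp(A_\fp)$ maps onto $\lc^j_\fp(X_\fp)=\lc^{j-g(\fq)}_\fp((R/\fq)_\fp)$. This proves (ii).

(ii)$\Rightarrow$(iii). This is Lemma \ref{compare}(a).

(iv)$\Rightarrow$(iii). Fix $\fq$ and take $B$ as in (iv). By Lemma \ref{depth}(b) there is $x\notin\fq$ such that
$$g(\fp)\leq\depth B_\fp=g(\fq)+\depth(R/\fq)_\fp\quad\text{for all }\fp\in\V(\fq)\setminus\V(x).$$
This is $(\mathrm O_g)$. For a formal pair $\fQ\subseteq\fP$ with $\fQ$ lying over $\fq$, the formulas (\ref{flat}) and (\ref{adjusted}) give
$$g(\fp)\leq\depth B_\fp\leq\depth\widehat B_\fP\leq\depth\widehat B_\fQ+\hgt(\fP/\fQ)=g(\fq)+\delta(\fQ)+\hgt(\fP/\fQ).$$
This is $(\mathrm F_g)$.

(iii)$\Rightarrow$(i). For $X\in\Db(R)$ put $\Sigma(X)=\{\fp:\depth X_\fp<g(\fp)\}$. We prove, by noetherian induction on the closed set $Z\subseteq\Spec R$, that every $X\in\Db(R)$ with $\Sigma(X)\subseteq Z$ has a finite $g$-truncation. If $Z=\emptyset$, then $X\in\cB_g$ and we take $A=0$. Otherwise let $\fp$ be a minimal member of $Z$.

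\emph{Step 1. If $j=\depth X_\fp<g(\fp)$, then $H=\lc^j_\fp(X_\fp)$ has finite length over $R_\fp$.}

Choose a maximal ideal $\fm\supseteq\fp$, and a prime $\fP$ of $T=\widehat{R_\fm}$ minimal over $\fp T$. Let $\fQ\subsetneq\fP$. Its contraction $\fq$ is properly contained in $\fp$, so $\fq\notin Z$ and $\depth X_\fq\geq g(\fq)$. By (\ref{flat}) and $(\mathrm F_g)$,
$$\depth\widehat X_\fQ+\hgt(\fP/\fQ)\geq g(\fq)+\delta(\fQ)+\hgt(\fP/\fQ)\geq g(\fp)>j.$$
Thus $K^{c(\fP)-j}(\widehat X)_\fQ=0$ by (\ref{adjusted}). It follows that $K^{c(\fP)-j}(\widehat X)_\fP$ has finite length, and so has its dual $H\otimes_{R_\fp}T_\fP$. By faithful flatness, $H$ has finite length.

\emph{Step 2. We may assume that $\depth X_\fp\geq g(\fp)$.}

Suppose not, and keep the notation of Step 1. As $H$ is the lowest cohomology module of $\mathbf R\Gamma_\fp(X_\fp)$, there is a morphism
$$v:H[-j]\longrightarrow\mathbf R\Gamma_\fp(X_\fp)\longrightarrow X_\fp$$
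which induces an isomorphism on $\lc^j_\fp$. By Step 1, there is a finitely generated $R$-submodule $N\subseteq H$ with $N_\fp=H$. Then $\Supp N=\V(\fp)$. As $g\geq g(\fp)>j$ on this set, $N[-j]\in\cA_g$. Since $N$ is finitely generated and $X$ is bounded, $\Ext^j_R(N,X)_\fp\cong\Ext^j_{R_\fp}(H,X_\fp)$. So there is $u:N[-j]\to X$ whose localization at $\fp$ is $v$ times a unit.

Let $X'\in\Db(R)$ be the cone of $u$. The long exact sequence of local cohomology shows that $\depth X'_\fp>j$. Also $\Sigma(X')\subseteq\Sigma(X)\cup\V(\fp)\subseteq Z$. Suppose that $X'$ has a finite $g$-truncation $A'\to X'\to B$. By the octahedral axiom, the fibre $A$ of the composite $X\to X'\to B$ fits in an exact triangle $N[-j]\to A\to A'$. So $A\to X\to B$ is a finite $g$-truncation of $X$. We may therefore replace $X$ by $X'$. After at most $g(\fp)-j$ such replacements, we have $\depth X_\fp\geq g(\fp)$.

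\emph{Step 3. Shrinking $Z$.}

By Lemma \ref{depth}(b) and $(\mathrm O_g)$, there is $x\notin\fp$ such that
$$\depth X_\fr=\depth X_\fp+\depth(R/\fp)_\fr\geq g(\fr)\quad\text{for all }\fr\in\V(\fp)\setminus\V(x).$$
Hence $\Sigma(X)$ lies in the union of $\V(\fp+xR)$ and the irreducible components of $Z$ other than $\V(\fp)$. This is a closed subset of $Z$ which does not contain $\fp$, and the induction hypothesis applies.
\end{proof}

\subsection{The first non-finite cohomology module}

We can now prove our main result, which contains Theorem \ref{intromain}. In (ii) and (iii), the conditions refer to the ring $R/0:_RM$, whose spectrum is $\Supp M$.

\begin{thm}\label{main}
For $-1\leq n\leq\infty$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\bigoplus_{i\leq n}\mH^i_M$ is finitely generated.
\item[\rm(ii)] $(\mathrm U_{h_n})$ holds.
\item[\rm(iii)] $(\mathrm F_{h_n})$ and $(\mathrm O_{h_n})$ hold.
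\end{itemize}
If $R$ is local, they are also equivalent to $(\mathrm F_{h_n})$ alone.
\end{thm}

\begin{proof}
We may assume that $0:_RM=0$. Statement (i) says that $\tau^{\leq n+1}E_M\in\Db(R)$.

Suppose that (i) holds. Then the complex $B_n$ of Proposition \ref{cousin} is in $\cB_{h_n}\cap\Db(R)$. We check condition (iv) of Theorem \ref{core} for $g=h_n$. If $h(\fq)\leq n+2$, take $B=B_n$. If $h(\fq)>n+2$, take $B=(R/\fq)[-n-2]$. Hence (ii) and (iii) hold.

Conversely, if (ii) or (iii) holds, then $M$ has a finite $h_n$-truncation $A\to M\to B$ by Theorem \ref{core}. By Lemma \ref{unique} and Proposition \ref{cousin}, $A\cong\tau^{\leq n+1}E_M$. This gives (i). The last assertion follows from Lemma \ref{compare}.
\end{proof}

Put $f(M)=\inf\{i:\mH^i_M\text{ is not finitely generated}\}$.

\begin{cor}\label{formula}
The number $f(M)$ depends only on $\Supp M$. If $R$ is local, set
$$s(\fQ,\fP)=h(\fq)+\depth(\widehat R_\fQ/\fq\widehat R_\fQ)+\hgt(\fP/\fQ)$$
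for $\fQ\subseteq\fP$ in $\Supp\widehat M$. Then
$$f(M)=\inf\{s(\fQ,\fP)-1\ :\ \fQ\subseteq\fP\text{ in }\Supp\widehat M,\ \ s(\fQ,\fP)<h(\fp)\}.$$
\end{cor}

\begin{proof}
The first claim is clear from Theorem \ref{main}. Let $R$ be local and $n$ finite. For a given pair, the inequality in $(\mathrm F_{h_n})$ is equivalent to $s(\fQ,\fP)\geq\min\{h(\fp),n+2\}$. Indeed, this is a rewriting when $h(\fq)\leq n+2$, and both inequalities are automatic otherwise. So $f(M)\leq n$ if and only if some pair has $s(\fQ,\fP)<h(\fp)$ and $s(\fQ,\fP)-1\leq n$.
\end{proof}

In particular, finiteness in low degrees needs information on only a few formal fibres.

\begin{cor}\label{low}
Let $R$ be local, $\widehat M$ equidimensional and $n\geq0$. Assume that the formal fibre over $\fq$ satisfies $(S_{n+1-h(\fq)})$ for every $\fq\in\Supp M$ with $h(\fq)\leq n$. Then $\mH^i_M$ is finitely generated for all $i\leq n$.
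\end{cor}

\begin{proof}
If $\fQ=\fP$, then $s(\fQ,\fP)\geq h(\fp)$. Let $\fQ\subsetneq\fP$. The dimension formula for flat extensions and the hypothesis give $h(\fq)+\delta(\fQ)\geq\min\{\dim\widehat M_\fQ,n+1\}$. As $\Supp\widehat M$ is catenary and equidimensional, $\dim\widehat M_\fQ+\hgt(\fP/\fQ)=\dim\widehat M_\fP\geq h(\fp)$. Hence $s(\fQ,\fP)\geq\min\{h(\fp),n+2\}$.
\end{proof}

\section{Formal fibres and CM-excellence}

We now translate the conditions for $g=h$ into familiar terms.

\begin{lem}\label{fibres}
Assume that $0:_RM=0$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $(\mathrm F_h)$ holds.
\item[\rm(ii)] For each maximal ideal $\fm$, the ring $\widehat{R_\fm}$ is equidimensional and the formal fibres of $R_\fm$ are Cohen--Macaulay.
\item[\rm(iii)] $R$ is locally equidimensional and universally catenary, and the formal fibres of $R_\fm$ are Cohen--Macaulay for each maximal ideal $\fm$.
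\end{itemize}
When they hold, $h(\fp)-h(\fq)=\hgt(\fp/\fq)$ for all primes $\fq\subseteq\fp$.
\end{lem}

\begin{proof}
Let $T=\widehat{R_\fm}$. For $\fQ\in\Spec T$ we have $\hgt\fQ=h(\fq)+\dim T_\fQ/\fq T_\fQ$.

(i)$\Rightarrow$(ii). Taking $\fP$ to be the maximal ideal of $T$, we get
$$\dim T=h(\fm)\leq h(\fq)+\delta(\fQ)+\dim T/\fQ\leq\hgt\fQ+\dim T/\fQ\leq\dim T.$$
So equality holds throughout. Thus $T_\fQ/\fq T_\fQ$ is Cohen--Macaulay, and $\dim T/\fQ=\dim T$ when $\fQ$ is minimal.

(ii)$\Rightarrow$(i). Since $T$ is catenary and equidimensional,
$$h(\fq)+\delta(\fQ)+\hgt(\fP/\fQ)=\hgt\fQ+\hgt(\fP/\fQ)=\hgt\fP\geq h(\fp).$$

(ii)$\Leftrightarrow$(iii). By Ratliff's theorem \cite[Theorems 31.5--31.7]{Ma}, a local ring has equidimensional completion if and only if it is equidimensional and universally catenary.

The last formula holds in any catenary, locally equidimensional ring.
\end{proof}

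In the following theorem, (iii)$\Rightarrow$(i) is Kawasaki's Theorem \ref{kawasaki}, which is proved again along the way.

\begin{thm}\label{bounded}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\C_R(M)$ is finite and $\mH^i_M=0$ for $i\gg0$.
\item[\rm(ii)] $M$ is locally equidimensional and $R/\fq$ has a uniform local cohomological annihilator for every $\fq\in\Supp M$.
\item[\rm(iii)] $M$ is locally equidimensional and $R/0:_RM$ is CM-excellent.
\item[\rm(iv)] $M$ is locally equidimensional and $R/0:_RM$ is a homomorphic image of a Cohen--Macaulay ring.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $0:_RM=0$. By Theorem \ref{main} with $n=\infty$, statement (i) is equivalent to $(\mathrm U_h)$, and also to $(\mathrm F_h)$ together with $(\mathrm O_h)$. In the presence of $(\mathrm F_h)$, Lemma \ref{fibres} shows that $(\mathrm O_h)$ is equivalent to
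\begin{itemize}
\item[$(*)$] for every prime $\fq$ there is $x\notin\fq$ such that $(R/\fq)_x$ is Cohen--Macaulay.
\end{itemize}

(i)$\Rightarrow$(ii). By Lemma \ref{fibres}, $R$ is locally equidimensional and $h(\fm)-h(\fq)=\dim(R/\fq)_\fm$ for every maximal ideal $\fm\supseteq\fq$. So the element given by $(\mathrm U_h)$ is a uniform local cohomological annihilator of $R/\fq$.

(ii)$\Rightarrow$(i). We recover some facts of \cite{Z} and \cite{DJ2} by duality. Let $x$ be a uniform local cohomological annihilator of $R/\fq$, and let $\fm\supseteq\fq$ be maximal. Put $T=\widehat{R_\fm}$, $Y=T/\fq T$ and $e=\dim Y$. For any prime $\fQ\supseteq\fq T$ with $x\notin\fQ$, (\ref{dual}) and (\ref{adjusted}) give
$$e\leq\depth Y_\fQ+\dim T/\fQ\leq\dim Y_\fQ+\dim T/\fQ\leq e.$$
So $Y_\fQ$ is Cohen--Macaulay, and $(*)$ follows by faithfully flat descent. The inequalities apply to all $\fQ$ lying over $\fq$, among them the minimal primes of $Y$. Hence the formal fibre of $R_\fm$ over $\fq$ is Cohen--Macaulay and $Y$ is equidimensional. Letting $\fq$ run through the minimal primes of the equidimensional ring $R_\fm$, we see that $T$ is equidimensional. Now Lemma \ref{fibres} gives $(\mathrm F_h)$.

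(i)$\Rightarrow$(iii). By Lemma \ref{fibres}, $R$ is locally equidimensional and universally catenary. Statement (i) passes to each $M_\fp$, so the same lemma shows that the formal fibres of $R_\fp$ are Cohen--Macaulay. Let $S$ be a domain which is a finitely generated $R$-algebra, and let $\fq$ be the kernel of $R\to S$. By Noether normalization and generic freeness, some $S_y$ with $y\neq0$ is finite and free over a localization of a polynomial ring over $(R/\fq)_x$, where $x$ is as in $(*)$. Thus $S_y$ is Cohen--Macaulay. Nagata's criterion \cite[Theorem 24.5]{Ma} says that a noetherian ring has open Cohen--Macaulay locus if each of its quotient domains is Cohen--Macaulay on a non-empty open set. So $R$ is CM-excellent.

(iii)$\Rightarrow$(i). Lemma \ref{fibres} gives $(\mathrm F_h)$. The Cohen--Macaulay locus of $R/\fq$ is open and contains the zero ideal, which gives $(*)$.

(iii)$\Leftrightarrow$(iv). By \cite[Theorem 1.3]{K}, a noetherian ring is a homomorphic image of a Cohen--Macaulay ring if and only if it is CM-excellent and has a codimension function. The latter is a function $t:\Spec R\to\mathbb Z$ with $t(\fp)-t(\fq)=\hgt(\fp/\fq)$ for all $\fq\subseteq\fp$. Under (iii), $h$ is such a function.
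\end{proof}

\begin{proof}[Proof of Theorem \ref{introlocal}]
Since $R$ is local, $\mH^i_M=0$ for $i\gg0$. So (i)$\Leftrightarrow$(iii) is part of Theorem \ref{bounded}. By the last assertion of Theorem \ref{main}, (i) is equivalent to $(\mathrm F_h)$ for $R/0:_RM$. By Lemma \ref{fibres}, this is (ii).
\end{proof}

When $\dim M=\infty$, a finite Cousin complex may have infinitely many non-zero cohomology modules (Example \ref{infinite}). The next result covers this case as well.

\begin{thm}\label{unbounded}
The complex $\C_R(M)$ is finite if and only if $M$ is locally equidimensional and every $\fq\in\Supp M$ has the following properties.
\begin{itemize}
\item[\rm(a)] $R/\fq$ is universally catenary, and the formal fibres of its localizations at primes are Cohen--Macaulay.
\item[\rm(b)] For every $k\geq1$ there is $x\notin\fq$ such that $(R/\fq)_x$ satisfies $(S_k)$.
\end{itemize}
\end{thm}

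\begin{proof}
Assume that $0:_RM=0$. By Theorem \ref{main}, $\C_R(M)$ is finite if and only if $(\mathrm F_{h_n})$ and $(\mathrm O_{h_n})$ hold for all finite $n$. The conditions $(\mathrm F_{h_n})$, taken together, are equivalent to $(\mathrm F_h)$. By Lemma \ref{fibres}, local equidimensionality and (a) imply $(\mathrm F_h)$. Conversely, they follow from finiteness of $\C_R(M)$ by the same lemma, applied to $M$ and to each $M_\fp$.

Now assume $(\mathrm F_h)$. If $k=n+2-h(\fq)\geq1$, then $h_n(\fp)-h_n(\fq)=\min\{\hgt(\fp/\fq),k\}$ for all $\fp\supseteq\fq$. If $k\leq0$, this difference is zero. So the conditions $(\mathrm O_{h_n})$, taken together, are equivalent to (b).
\end{proof}

The last assertion below is \cite[Problem 4.3.4]{J}, posed there for a non-zero-divisor over a local ring.

\begin{cor}\label{problem}
Assume that $\C_R(M)$ is finite. Then $\C_R(N)$ is finite for every finitely generated, locally equidimensional module $N$ with $\Supp N\subseteq\Supp M$. In particular, $\C_R(M/xM)$ is finite whenever $x$ lies in no minimal prime of $M$.
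\end{cor}

\begin{proof}
The first claim is immediate from Theorem \ref{unbounded}. A minimal prime $\fp$ of $M/xM$ has $h(\fp)=1$, so $\hgt(\fm/\fp)=h(\fm)-1$ for every maximal ideal $\fm\supseteq\fp$. Thus $M/xM$ is locally equidimensional.
\end{proof}

\section{Some comments and examples}

Let $R$ be local, and let $M$ have a uniform local cohomological annihilator. By \cite[Theorem 4.2.2]{J}, $\widehat M$ is equidimensional and the formal fibres over the minimal primes of $M$ are Cohen--Macaulay. So $\mH^0_M$ is finitely generated by Corollary \ref{low}, and $\C_R(M)$ is finite if $\dim M\leq2$. Our first example shows that both statements are sharp. In particular, Theorem \ref{dj} becomes false if its hypothesis on $R$ is simply deleted.

\begin{exam}\label{ufd}
Let $\ell$ be a prime number, $S=\mathbb Z_\ell[[u,v]]$ and $I=(\ell,u)S$. Let $(T,\fn)$ be the trivial extension $S\ltimes I$. It is a complete local ring of dimension $3$ without $\mathbb Z$-torsion. The sequence $0\to I\to S\to\mathbb F_\ell[[v]]\to0$ gives
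$$\lc^0_\fn(T)=\lc^1_\fn(T)=0,\qquad\lc^2_\fn(T)\cong\lc^1_{(v)}(\mathbb F_\ell[[v]]).$$
Heitmann \cite{He} proved that a complete local ring of depth at least two, in which no non-zero element of the prime ring is a zero-divisor, is the completion of a noetherian local unique factorization domain. Let $(R,\fm)$ be such a domain with $\widehat R=T$. Then $\ell$ is a uniform local cohomological annihilator of $R$.

As $R$ is normal, $\mH^{-1}_R=\mH^0_R=0$. So $E_R\cong\mH^1_R[-2]$, and $\mH^1_R$ is supported at $\fm$ by (\ref{support}). Since $\depth\C_R(R)'=3$, the triangle (\ref{triangle}) gives $\mH^1_R\cong\lc^2_\fm(R)$. This artinian module has infinite length, so $\C_R(R)$ is not finite.
\end{exam}

The next example separates Theorem \ref{bounded} from Theorem \ref{unbounded}. It also shows that the assumption $\dim M<\infty$ cannot be dropped from \cite[Theorem 2.2.13 and Remark 4.1.1]{J}.

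\begin{exam}\label{infinite}
For $i\geq1$, let $S_i$ be the Segre product of $\mathbb C[x_0,\dots,x_{i+1}]/(\sum_jx_j^{i+2})$ and $\mathbb C[s,t]$, with homogeneous maximal ideal $\fn_i$. It is a domain of dimension $i+2$, smooth away from $\fn_i$. By the K\"unneth formula \cite[Theorem 4.1.5]{GW}, $\lc^j_{\fn_i}(S_i)=0$ for $j\leq i$, and $\lc^{i+1}_{\fn_i}(S_i)\cong\mathbb C$.

Let $R$ be the localization of $\bigotimes_iS_i$ (over $\mathbb C$) at the complement of the union of the primes generated by the $\fn_i$. By Hochster \cite[Proposition 1]{Ho}, $R$ is a noetherian domain whose maximal ideals are the $\fm_i=\fn_iR$. Moreover, each non-zero element lies in only finitely many $\fm_i$, and $R_{\fm_i}$ is the local ring at the vertex of $L_i\otimes_{\mathbb C}S_i$ for some field $L_i$.

The Cousin cohomology of $R_{\fm_i}$ is supported at the closed point. So (\ref{triangle}) and Proposition \ref{cousin} give $(\mH^k_R)_{\fm_i}\cong\lc^{k+1}_{\fm_i}(R_{\fm_i})$ for $k\leq i$, while $(\mH^k_R)_{\fm_i}=0$ for $k>i$. Hence $\mH^{-1}_R=\mH^0_R=0$ and $\mH^k_R\cong R/\fm_k$ for all $k\geq1$. Thus $\C_R(R)$ is finite. But the non-Cohen--Macaulay locus $\{\fm_1,\fm_2,\dots\}$ is dense, and so is not closed. Also $R$ has no uniform local cohomological annihilator, since such an element would lie in every $\fm_i$.
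\end{exam}

Theorem \ref{main} says nothing about an individual $\mH^i_M$ with $i>f(M)$. No criterion in terms of the support can do so, even over a complete local ring.

\begin{exam}\label{single}
Let $k$ be a field, $R=k[[x,y,z,w,u,v]]/(xu,xv)$, $R_1=R/xR$ and $R_2=R/(u,v)R=k[[x,y,z,w]]$. Let $N$ be a non-zero finitely generated torsion-free $R_2$-module, and put $M=R_1\oplus N$. Then $\Supp M=\Spec R$. We have $h(\fp)=\dim(R_1)_\fp$ for $\fp\in\V(x)$, and $h\geq2$ on $\V(x,u,v)$.

Put $C=\C_{R_x}(N_x)'$. Then $R_1\in\cB_h$. Also $C\in\cB_h$, by Proposition \ref{cousin} at the primes not containing $x$, and because $x$ acts bijectively on $C$ at the others. The fibre $A$ of $N\to N_x\to C$ fits in an exact triangle
$$(N_x/N)[-1]\longrightarrow A\longrightarrow E_{N_x},$$
whose outer terms lie in $\cA_h$. So $A\to M\to R_1\oplus C$ is an $h$-truncation. By Lemma \ref{unique}, $A\cong E_M$, and hence $\mH^1_M\cong\mH^1_{N_x}$.

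For $N=R_2$ this module is zero. Now let $N$ be the second syzygy of $R_2/(y,z,w)$ in its Koszul resolution. At the prime $(y,z,w)R_2$, the module $N$ satisfies $(S_2)$ but not $(S_3)$. So $\mH^1_M\neq0$. As $x$ acts bijectively on $\mH^1_M$, Nakayama's lemma shows that it is not finitely generated. The two choices of $M$ have the same support, and $f(M)=0$ for both.
\end{exam}

\end{document}
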